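# The rings over which the Sweedler dual is a finite dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dual algebra functor has a left adjoint $\mathsf{Sw}$ over every commutative ring $R$. We prove that $\mathsf{Sw}$ is given by Sweedler's finite dual exactly when $R$ is noetherian of global dimension at most two. Over a coherent ring, $\mathsf{Sw}(A)$ embeds in $A^*$ for all $A$ if and only if $\mathsf{Sw}$ is strong monoidal, and if and only if the duals of finitely generated modules are finitely generated projective. For algebras defined over a ground field the bound on the dimension disappears. In particular, the representative functions on any group form a flat Hopf algebra over every finitely generated algebra over a field. This fails over a finitely generated ring of mixed characteristic. We also solve the embedding problem for corings over algebras over a field.

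## Introduction

Over a field, the linear forms on an algebra $A$ that vanish on an ideal of finite codimension make up a coalgebra $A^\circ$. The functor $A\mapsto A^\circ$ is left adjoint to the dual algebra functor [12].

Both descriptions make sense over a commutative ring $R$. Let $A^\circ\subseteq A^*$ be the set of forms vanishing on some ideal $I$ for which $A/I$ is a finitely generated module. The left adjoint $\mathsf{Sw}$ always exists and comes with a natural map $\kappa_A\colon \mathsf{Sw}(A)\to A^*$ (see [11]).

Chen and Nichols [6] made $A^\circ$ a coalgebra over Dedekind domains. Abuhlail, Gómez-Torrecillas and Wisbauer [1], starting from representative functions on monoids, did so over noetherian rings whenever $A^\circ$ is pure in $R^A$. They verified purity for hereditary $R$. Porst and Street [11] identified $A^\circ$ with $\mathsf{Sw}(A)$ over hereditary noetherian rings and showed that $\mathsf{Sw}$ is strong monoidal over Dedekind domains. They also showed that $\mathsf{Sw}(H)$ is a Hopf algebra if $H$ is one and $\kappa_H$ is injective.

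All these conditions are sufficient ones, and we know of no earlier converse. Here we determine how far the classical theory extends. The results are as follows.

1. For an arbitrary commutative ring $R$, the finite dual $A^\circ$ is a coalgebra for all $A$ if and only if $R$ is noetherian of global dimension at most $2$. It then equals $\mathsf{Sw}(A)$ (Theorem 11). This includes $\mathbb Z[q,q^{-1}]$, $\mathbb Z_p[[T]]$ and $k[x,y]$, over which the purity hypothesis fails.
2. For coherent $R$, injectivity of $\kappa$ and strong monoidality of $\mathsf{Sw}$ are equivalent. Both hold exactly when duals of finitely generated modules are finitely generated projective (Theorem 15).
3. Over every noetherian ring of global dimension greater than $2$, the construction already fails for a cocommutative Hopf algebra that is free as a module (Proposition 17).
4. Let $R$ be finitely generated over a field $k$, of any dimension and with any singularities. Then the construction works for every algebra $A\otimes_kR$, in particular for every group algebra (Theorem 19). It also works for all group algebras over $\mathbb Z[x_1,\dots,x_n]$ (Theorem 20), but not over all finitely generated rings (Example 22).
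5. If $R$ is a not necessarily commutative algebra over a field, $\kappa$ is injective for all $R$-rings exactly when $R$ is hereditary and noetherian on the appropriate side (Theorem 23).

The positive half of 1 uses the projectivity of second syzygies in dimension two, as does Thomason's work on equivariant resolutions [13]. Finite duals over a noncentral base are studied in [7].

Section 1 fixes notation and collects facts on modules. Section 2 gives two constructions of $\mathsf{Sw}(A)$ inside $A^*$. Section 3 proves the converses, Section 4 treats algebras extended from a ground ring, and Section 5 treats corings. We end with an example showing that coherence is needed in 2.

## 1 Preliminaries

Until Section 5, $R$ is commutative. We write $\Lambda$ for the canonical maps $M_1^*\otimes\dots\otimes M_n^*\to(M_1\otimes\dots\otimes M_n)^*$, and also for their composites with maps induced by submodules of the $M_i^*$.

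### 1.1 Measurings and stable submodules

Let $A$ be an algebra with multiplication $m$. A *measuring* of $A$ is a coalgebra $C$ with a linear map $\varphi\colon C\to A^*$ such that
$$m^*\varphi=\Lambda(\varphi\otimes\varphi)\Delta,\qquad \varphi(c)(1)=\varepsilon(c).$$
This is the same as an algebra morphism $A\to C^*$, so $\kappa_A$ is the terminal measuring. A measuring of a tensor algebra $T(M)$ is just a linear map $C\to M^*$.

Call a submodule $D\subseteq A^*$ *stable* if $m^*(D)\subseteq\Lambda(D\otimes D)$. Any submodule carrying a comultiplication induced by $m$ is stable. Sums of stable submodules are stable, so there is a largest one, $A^\flat$. It contains the image of every measuring.

**Lemma 1.** *If $\Lambda$ is injective on $(A^\flat)^{\otimes2}$ and $(A^\flat)^{\otimes3}$, then $\kappa_A$ maps $\mathsf{Sw}(A)$ isomorphically onto $A^\flat$.*

*Proof.* Define $\Delta$ on $A^\flat$ by $\Lambda\Delta=m^*$, and put $\varepsilon(f)=f(1)$. Coassociativity can be tested in $(A^{\otimes3})^*$, where it follows from associativity. The counit laws follow from the unit laws. Every measuring factors uniquely through $A^\flat$, and this factorization is a coalgebra morphism because $\Lambda$ is injective on $A^\flat\otimes A^\flat$. ∎

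The measuring $\Lambda(\kappa_A\otimes\kappa_B)$ induces a coalgebra morphism
$$\Phi\colon\mathsf{Sw}(A)\otimes\mathsf{Sw}(B)\to\mathsf{Sw}(A\otimes B).$$
Since $\mathsf{Sw}(R)=R$, the functor $\mathsf{Sw}$ is strong monoidal precisely when all $\Phi$ are invertible. Let $\tau$ denote the flip of tensor factors.

**Lemma 2.**
1. *If $\kappa_{A\otimes B}$ is injective, then $\Phi$ is invertible.*
2. *Suppose that $\Phi$ is invertible. If $p\colon C\to\mathsf{Sw}(A)$ and $q\colon C\to\mathsf{Sw}(B)$ correspond to algebra morphisms into $C^*$ with commuting images, then $(p\otimes q)\Delta=(p\otimes q)\tau\Delta$.*

*Proof.* Let $p_0,q_0$ be induced by the maps of $A$ and $B$ into $A\otimes B$. By terminality, $p_0\Phi=1\otimes\varepsilon$ and $q_0\Phi=\varepsilon\otimes1$. Hence $\Psi=(p_0\otimes q_0)\Delta$ satisfies $\Psi\Phi=1$. The identity $a\otimes b=(a\otimes1)(1\otimes b)$ gives $\kappa\Phi\Psi=\kappa$, and 1 follows.

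In 2, the pair $(p,q)$ factors through $(p_0,q_0)$, hence through $(1\otimes\varepsilon,\varepsilon\otimes1)$. For this last pair the equation is clear. ∎

**Lemma 3.** *For $W=M^*$ and $n\ge1$, the module $W^{\otimes n}$ is a retract of $\mathsf{Sw}(T(M))$ on which $\kappa$ restricts to $\Lambda$.*

*Proof.* Give $\bigoplus_nW^{\otimes n}$ the deconcatenation coproduct. Its projection onto $W$ is a measuring, given on $W^{\otimes n}$ by $\Lambda$. It induces a coalgebra morphism $j$ to $\mathsf{Sw}(T(M))$. Let $t\colon\mathsf{Sw}(T(M))\to W$ be the universal linear map and $\Delta^{(n)}$ the coproduct with $n$ factors. Then $t^{\otimes n}\Delta^{(n)}j$ is the projection onto $W^{\otimes n}$. ∎

### 1.2 Duals of modules

The next two lemmas combine arguments of Chase [5] and Goodearl [8]. We use Chase's theorem that $R$ is coherent if and only if products of flat modules are flat, if and only if all $R^I$ are flat. Note that the kernel of any map $R^n\to R^I$ is the dual of a finitely generated module, and conversely.

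**Lemma 4.** *Let $R$ be coherent. The maps $R^I\otimes R^J\to R^{I\times J}$ are all injective if and only if duals of finitely generated modules are finitely generated. In that case $X\otimes Y\to R^{I\times J}$ is injective for every flat $X\subseteq R^I$ and every $Y\subseteq R^J$.*

*Proof.* As $R^J$ is flat, injectivity means that $N\otimes R^J\to N^J$ is injective for each finitely generated $N=R^n/Z\subseteq R^I$. This holds if $Z$ is finitely generated. Conversely, take $J=Z$. Injectivity puts the tautological element of $Z^Z$ in the image of $Z\otimes R^Z$, so $Z$ is finitely generated.

For the last assertion use $X\otimes Y\subseteq X\otimes R^J\subseteq R^I\otimes R^J$. ∎

**Lemma 5.** *All duals $M^*$ are flat if and only if $R$ is coherent of weak dimension at most $2$. The flat modules are then closed under limits.*

*Proof.* The modules $R^I$ are duals, and so are the second syzygies of finitely presented modules. This gives necessity. Conversely, over such a ring products of flat modules and kernels of maps between flat modules are flat. Every dual is the kernel of a map between powers of $R$. ∎

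We shall use the following condition on $R$:

**(P)** *The dual of every finitely generated module is finitely generated projective.*

By Lemmas 4 and 5, (P) holds if and only if $R$ is coherent of weak dimension at most $2$ and all maps $R^I\otimes R^J\to R^{I\times J}$ are injective. For noetherian $R$ it says that the global dimension is at most $2$.

## 2 Constructing the left adjoint

### 2.1 A criterion

**Proposition 6.** *Let $\mathcal T$ be a class of modules containing $R$ and closed under isomorphisms, limits and tensor products. Suppose that $X\otimes Y\to R^{I\times J}$ is injective whenever $X\subseteq R^I$ and $Y\subseteq R^J$ belong to $\mathcal T$. Then, for every $A$, the map $\kappa_A$ is an isomorphism onto $A^\flat$, and $A^\flat\in\mathcal T$.*

*Proof.* All duals lie in $\mathcal T$. Let $D$ be the intersection of the submodules of $A^*$ that contain $A^\flat$ and belong to $\mathcal T$. Then $D\in\mathcal T$, and $\Lambda$ embeds $D\otimes D$ in $(A\otimes A)^*$. The pullback $(m^*)^{-1}(D\otimes D)$ belongs to $\mathcal T$ and contains $A^\flat$, so it contains $D$. Thus $D$ is stable and $D=A^\flat$.

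The hypothesis, applied to $D$ and $D\otimes D$, also gives injectivity on $D^{\otimes3}$. Now use Lemma 1. ∎

By Lemmas 4 and 5 we may take $\mathcal T$ to be the flat modules if (P) holds. With Lemma 2 this gives:

**Corollary 7.** *Under* (P), *every $\kappa_A$ is injective and $\mathsf{Sw}$ is strong monoidal.*

**Proposition 8.** *$\mathsf{Sw}(A)$ is flat for all $A$ if and only if $R$ is coherent of weak dimension at most $2$.*

*Proof.* Necessity follows from Lemmas 3 and 5. Conversely, the flat modules are closed under limits and filtered colimits, so they form a reflective subcategory [2, Theorem 2.48]. Let $L$ be the reflector. For flat $F$ the module $\operatorname{Hom}(M,F)$ is a limit of copies of $F$, hence flat. It follows that $L(M\otimes N)=LM\otimes LN$.

For $C=\mathsf{Sw}(A)$, the unit $C\to LC$ is therefore a coalgebra morphism inducing an isomorphism of dual algebras. By terminality $C$ is a retract of $LC$. ∎

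### 2.2 Noetherian rings

The *translates* of $f\in A^*$ are the forms $f(-\,b)$ with $b\in A$. The following is known [1].

**Lemma 9.** *Let $R$ be noetherian. Then $f\in A^\circ$ if and only if the translates of $f$ span a finitely generated module. In particular $A^\flat\subseteq A^\circ$.*

*Proof.* If $f\in(A/I)^*$, its translates lie in $(A/I)^*$. If the translates span a finitely generated module $V$, then $f$ vanishes on the kernel of $A\to\operatorname{End}(V)$. Finally, if $f(ab)=\sum_i g_i(a)h_i(b)$, the translates lie in the span of the $g_i$. ∎

The purity hypothesis of [1] can be weakened to flatness.

**Proposition 10.** *If $R$ is noetherian and $A^\circ$ is flat, then $\kappa_A$ maps $\mathsf{Sw}(A)$ isomorphically onto $A^\circ$.*

*Proof.* Let $f\in(A/I)^*$ with $A/I$ finitely generated. The map $A/I\to A^\circ$, $b\mapsto f(-\,b)$, goes from a finitely presented module to a flat one. So it factors through a finitely generated free module. This says that $f(ab)=\sum_i g_i(a)h_i(b)$ with $g_i\in A^\circ$ and $h_i\in(A/I)^*$. Thus $A^\circ$ is stable, and $A^\circ=A^\flat$ by Lemma 9. Lemma 4 supplies the hypotheses of Lemma 1. ∎

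## 3 The classification

### 3.1 Sweedler's formula

**Theorem 11.** *For a commutative ring $R$ the following are equivalent.*

(a) *$R$ is noetherian of global dimension at most $2$.*

(b) *For every $A$, the map $\kappa_A$ is an isomorphism of $\mathsf{Sw}(A)$ onto $A^\circ$.*

(c) *For every $A$, the set $A^\circ$ is a stable submodule of $A^*$.*

*In this case $A^\circ$ is a directed union of finitely generated projective coalgebras.*

*Proof.* Under (a), $A^\circ$ is the directed union of the finitely generated projective modules $(A/I)^*$. Proposition 10, applied to $A$ and to each $A/I$, gives (b) and the last assertion. Clearly (b) implies (c).

Assume (c). For an ideal $J$ of $R$ put $M=\{(r,s)\in R^2: r-s\in J\}$, and let $A=R\oplus M$ with $M^2=0$. Both projections $M\to R$ are surjective, so their extensions by zero lie in $A^\circ$. Their difference has image $J$, and every member of $A^\circ$ has finitely generated image. Hence $R$ is noetherian.

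Now let $M$ be finitely generated, $W=M^*$ and $A=T(W\oplus M)$. Let $f$ be the evaluation on the summand $W\otimes M$, and zero on all other summands. It vanishes in degrees $\ge3$, so $f\in A^\circ$. Stability gives $g_i\in W^*$ and $h_i\in M^*=W$ with
$$w(x)=\sum_{i=1}^n g_i(w)h_i(x)\qquad(w\in W,\ x\in M).$$
This is a finite dual basis of $W$. So (P) holds, and (a) follows. ∎

**Remark 12.** Let $R$ be noetherian, $J$ an ideal, and $A=R\oplus J$ with $J$ of square zero in $A$. The inclusion $\iota\colon J\to R$, extended by zero, lies in $J\cdot R^A$. If $A^\circ=A^*$ is pure in $R^A$, then $\iota\in J\cdot J^*$, so $J$ has a dual basis. Thus purity holds for all $A$ only over hereditary rings.

### 3.2 Injectivity and strong monoidality

**Lemma 13.** *Let $R$ be coherent, and suppose that $\Lambda\colon M^*\otimes N^*\to(M\otimes N)^*$ is injective for all finitely presented $M,N$. Let $W=M^*$ with $M$ finitely presented. Then:*

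1. *$\operatorname{Tor}_1(W,X)=0$ for every submodule $X$ of a free module.*
2. *If $\operatorname{Tor}_1(W,W^{\otimes3})=0$, then $W$ is projective.*

*Proof.* Let $E,E'$ be finitely presented. Choose second syzygies $Z$ and $Z'\subseteq F'$ of them, using resolutions by finitely generated free modules. Both are duals of finitely presented modules. By naturality of $\Lambda$, the map $Z\otimes Z'\to Z\otimes F'$ is injective. Hence
$$\operatorname{Tor}_4(E,E')=\operatorname{Tor}_1(Z,F'/Z')=0,$$
and $R$ has weak dimension at most $3$. Being a second syzygy, $W$ has projective dimension at most $1$. So $\operatorname{Tor}_1(W,-)$ is left exact, which proves 1.

In particular $\operatorname{Tor}_1(W,W^{\otimes n})=0$ for $n=1,2$, because $W\otimes W$ embeds in $(M\otimes M)^*$. Suppose this also holds for $n=3$, and that $W$ is not free at some maximal ideal. Localize there and take a minimal free resolution $P$ of $W$. It has length $1$. Then $P^{\otimes4}$ is a minimal free resolution of $W^{\otimes4}$ of length $4$, which is impossible. ∎

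Recall that a module $\bar C$ with a coassociative map $\bar\Delta\colon\bar C\to\bar C\otimes\bar C$ determines a coalgebra $R\oplus\bar C$. Here $1$ is grouplike and $\Delta x=x\otimes1+1\otimes x+\bar\Delta x$ for $x\in\bar C$.

**Lemma 14.** *Suppose that $\mathsf{Sw}$ is strong monoidal.*

1. *$\Lambda\colon M^*\otimes N^*\to(M\otimes N)^*$ is injective for all $M,N$.*
2. *If $R$ is coherent, $M$ is finitely presented with $R$ as a direct summand, and $W=M^*$, then $\operatorname{Tor}_1(W,W^{\otimes3})=0$.*

*Proof.* 1. Let $\Lambda z=0$. Take $\bar C=M^*\oplus N^*\oplus Rc$, with $\bar\Delta c=z$ and $\bar\Delta=0$ on the other summands. The projections $s,t$ onto $M^*,N^*$ define measurings of $T(M)$ and $T(N)$. Their images in $C^*$ commute because $\Lambda z=0$. Lemma 2 gives
$$z=(s\otimes t)\Delta c=(s\otimes t)\tau\Delta c=0.$$

2. Choose a surjection $\pi\colon F\to W\otimes W$, where $F$ is free with finite basis $(e_j)$. Put
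$$M_1=M,\qquad M_2=M\otimes F,\qquad M_3=F^*\otimes M.$$
Their duals are $W_1=W$, $W_2=W\otimes F^*$ and $W_3=F\otimes W$. Let $K\subseteq W_3$ be the kernel of $\pi\otimes1\colon F\otimes W\to W^{\otimes3}$. By Lemma 13, $\operatorname{Tor}_1(W,W_3)=0$. So it suffices to show that $W\otimes K\to W\otimes W_3$ is injective.

*An algebra that detects $K$.* Regard $\pi$ as an element of $W_1\otimes W_2$. As a form on $M_1\otimes M_2$ it is surjective, since $M$ has $R$ as a summand. Hence $L=R\pi$ is a free direct summand of $W_1\otimes W_2$. The kernel $L'$ of the contraction $W_2\otimes W_3\to W\otimes W$ is a direct summand as well. The map $y\mapsto\pi\otimes y$ identifies $K$ with
$$(L\otimes W_3)\cap(W_1\otimes L')\subseteq W_1\otimes W_2\otimes W_3.$$

Let $A$ be the quotient of $T(M_1\oplus M_2\oplus M_3)$ by the kernel of the form $\pi$ and by the elements
$$\sum_j(x\otimes e_j)\otimes(e_j^*\otimes x')\in M_2\otimes M_3\qquad(x,x'\in M).$$
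By part 1, a measuring of $A$ amounts to three maps $t_i\colon C\to W_i$ such that $(t_1\otimes t_2)\Delta$ lands in $L$ and $(t_2\otimes t_3)\Delta$ lands in $L'$. By coassociativity, every measuring thus determines a map $\rho\colon C\to K$ with
$$\pi\otimes\rho(c)=(t_1\otimes t_2\otimes t_3)\Delta^{(3)}c.$$
This is natural in the measuring, so $\rho$ factors through $C\to\mathsf{Sw}(A)$.

*A test coalgebra.* Let $Y$ be another copy of $W$, and let $z\in Y\otimes K$ map to zero in $Y\otimes W_3$. Put
$$\bar C=W_1\oplus W_2\oplus W_3\oplus L\oplus L'\oplus K\oplus Y\oplus Rc.$$
Define $\bar\Delta$ as follows:

- it is zero on the $W_i$ and on $Y$;
- on $L$ and $L'$ it is the inclusion into $W_1\otimes W_2$ and $W_2\otimes W_3$;
- on $K$ it is the sum of the two maps $K\to L\otimes W_3$ and $K\to W_1\otimes L'$ given by $y\mapsto\pi\otimes y$;
- $\bar\Delta c=z$.

Both maps on $K$ extend to $W_3$, the second because $L'$ is a direct summand. Hence $(1\otimes\bar\Delta)z=0$, and $\bar\Delta$ is coassociative.

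The projections $t_i$ of $C=R\oplus\bar C$ onto the $W_i$ form a measuring of $A$. Its map $\rho$ is the projection onto $K$. The projection $s$ onto $Y$ is a measuring of $T(M)$. Since $(s\otimes t_i)\Delta=0=(t_i\otimes s)\Delta$, the two algebras have commuting images in $C^*$. Lemma 2 now gives
$$z=(s\otimes\rho)\Delta c=(s\otimes\rho)\tau\Delta c=0.\qquad∎$$

**Theorem 15.** *For a coherent commutative ring $R$ the following are equivalent.*

(a) *The dual of every finitely generated module is finitely generated projective.*

(b) *$\kappa_A$ is injective for every algebra $A$.*

(c) *$\kappa_A$ is injective for every tensor algebra $A$.*

(d) *$\mathsf{Sw}$ is strong monoidal.*

*For noetherian $R$ they hold if and only if $R$ has global dimension at most $2$.*

*Proof.* By Corollary 7, (a) implies the other conditions, and (b) implies (c).

Assume (c). By Lemma 3, $\Lambda$ is injective on all tensor powers of all duals. Applying this to $M\oplus N$ shows that it is injective on $M^*\otimes N^*$. For finitely presented $M$ and $W=M^*$, the module $W^{\otimes3}$ embeds in a free module. So $W$ is projective by Lemma 13.

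Under (d), Lemma 14 gives the same injectivity. Lemmas 13 and 14, applied to $M\oplus R$, again show that $M^*$ is projective for finitely presented $M$.

In either case the weak dimension is at most $2$. Taking $M,N$ free shows that the maps $R^I\otimes R^J\to R^{I\times J}$ are injective. Thus (P) holds. ∎

**Examples 16.** The conditions hold for every coherent domain of weak dimension at most $2$, in particular for Prüfer domains. Indeed $R^I\otimes R^J$ is then torsion free, so injectivity can be checked over the field of fractions. For an absolutely flat ring they hold exactly when the ring is self-injective, by [8]. They fail for $\mathbb Z/4$, for $k[x,y,z]$ and for every noetherian ring that is not regular.

### 3.3 Hopf algebras that are free as modules

**Proposition 17.** *Let $R$ be noetherian of global dimension greater than $2$. There is a cocommutative Hopf algebra $H$, finitely presented as an algebra and free as a module, such that $H^\circ$ is not stable and $\kappa_H$ is not injective.*

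*Proof.* The proofs of Theorems 11 and 15 give a finitely generated module $M$ such that $T(M)$ has both defects. They persist when a finitely generated summand is added to $M$. Choose a finite free presentation $\partial\colon F_1\to F_0$ of $M$.

Let $G$ be Higman's group [9]. It is finitely presented, has no nontrivial finite quotient, and contains an element $g$ of infinite order. It acts trivially on every finitely generated $R$-module $N$. To see this, let $\mathfrak m$ be a maximal ideal. Finitely generated linear groups are residually finite by Mal'cev's theorem, so $G$ acts trivially on each $\mathfrak m^jN/\mathfrak m^{j+1}N$. Being perfect, it acts trivially on each $N/\mathfrak m^jN$. These quotients, for all $\mathfrak m$ and $j$, separate the points of $N$.

Let $E$ be the cokernel of
$$R[G]\otimes F_1\to R[G]\otimes(F_0\oplus F_1),\qquad u\otimes y\mapsto u\otimes\partial y+u(g-1)\otimes y .$$
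It is an extension of $R[G/\langle g\rangle]\otimes F_1$ by $R[G]\otimes F_0$, hence free over $R$. Its module of coinvariants is $M\oplus F_1$.

Put $H=T(E)\,\#\,R[G]$, with $E$ primitive and $G$ grouplike. Setting all elements of $G$ equal to $1$ gives the quotient $T(M\oplus F_1)$. Every quotient algebra of $H$ that is finitely generated as a module factors through this one. So $H^\circ=T(M\oplus F_1)^\circ$. By Lemma 9 all measurings take values in $H^\circ$, and therefore $\mathsf{Sw}(H)=\mathsf{Sw}(T(M\oplus F_1))$. ∎

## 4 Algebras extended from a ground ring

### 4.1 Finite functions with values in a module

Fix a commutative ring $K$ and a $K$-algebra $A$. For a noetherian commutative $K$-algebra $R$ put $A_R=A\otimes_KR$. For an $R$-module $M$, let $\mathcal F_R(M)$ consist of the $K$-linear maps $A\to M$ whose translates span a finitely generated $R$-module. Then:

- $\mathcal F_R$ is a left exact $R$-linear functor, and $\mathcal F_R(R)=A_R^\circ$ by Lemma 9;
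- for a morphism $R'\to R$ we have $\mathcal F_{R'}(M)\subseteq\mathcal F_R(M)$, with equality if $R$ is finite over $R'$.

There is a natural map
$$\theta_M\colon A_R^\circ\otimes_RM\to\mathcal F_R(M),$$
which is bijective when $M$ is finitely generated projective. The next lemma lowers the dimension of the base.

**Lemma 18.** *Let $P'\to P$ be a morphism of noetherian $K$-algebras. Let $f\in P$ be a non-zero-divisor such that $Q=P/fP$ is finite over $P'$. Suppose that the map $\theta_Q$, formed over $P'$, is bijective. Then*
$$A_P^\circ/fA_P^\circ\;\cong\;\mathcal F_P(Q)\;\cong\;A_{P'}^\circ\otimes_{P'}Q.$$

*Proof.* The second isomorphism holds because $\mathcal F_P(Q)=\mathcal F_{P'}(Q)$. Left exactness embeds $A_P^\circ/fA_P^\circ$ in $\mathcal F_P(Q)$. By the second isomorphism, $\mathcal F_P(Q)$ is generated over $P$ by the image of $A_{P'}^\circ$. The map from $A_{P'}^\circ$ factors through $A_P^\circ$, so the embedding is onto. ∎

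### 4.2 Ground fields

**Theorem 19.** *Let $A$ be an algebra over a field $k$. Let $R$ be a commutative $k$-algebra that is finite over $k[x_1,\dots,x_n]$ or over $k[[x_1,\dots,x_n]]$. Then $\theta_M$ is bijective for every finitely generated $R$-module $M$. Consequently:*

1. *$A_R^\circ$ is flat, and pure in $R^{A_R}$;*
2. *$\kappa$ identifies $\mathsf{Sw}(A_R)$ with $A_R^\circ$;*
3. *$A_R^\circ\otimes_RR'\cong A_{R'}^\circ$ for every finite commutative $R$-algebra $R'$.*

*Proof.* Call a noetherian $k$-algebra *good* if $\theta_M$ is bijective for all finitely generated $M$. An algebra $R$ that is finite over a good algebra $P$ is good, since
$$A_R^\circ\otimes_RM=(A_P^\circ\otimes_PR)\otimes_RM=\mathcal F_P(M)=\mathcal F_R(M).$$
So it suffices to treat the polynomial or power series ring $P=P_n$. We use induction on $n$, the case $P_0=k$ being clear.

Let $T$ be a finitely generated module killed by some $f\ne0$. By Noether normalization, or by Weierstrass preparation, there is a $k$-algebra morphism $P_{n-1}\to P$ making $P/fP$ finite over $P_{n-1}$. Lemma 18 and the induction hypothesis give
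$$A_P^\circ\otimes_PT=A_{P_{n-1}}^\circ\otimes_{P_{n-1}}T=\mathcal F_{P_{n-1}}(T)=\mathcal F_P(T).$$
So $\theta_T$ is bijective.

An arbitrary finitely generated $M$ fits into an exact sequence $0\to F\to M\to T\to0$ with $F$ free and $T$ torsion. Compare the exact rows
$$A_P^\circ\otimes F\to A_P^\circ\otimes M\to A_P^\circ\otimes T\to0,\qquad 0\to\mathcal F_P(F)\to\mathcal F_P(M)\to\mathcal F_P(T).$$
Since $\theta_F$ and $\theta_T$ are bijective, so is $\theta_M$. This completes the induction.

It follows that $A_R^\circ\otimes-$ is left exact on finitely generated modules, and that $A_R^\circ\otimes M$ embeds in $M^{A_R}$. This proves 1. Proposition 10 gives 2, and 3 is the case $M=R'$. ∎

### 4.3 Ground rings of dimension at most two

We use Suslin's monic polynomial theorem [10, Chapter III, §3]. It states that if $K$ is noetherian of finite dimension $d$, then every ideal of $K[x_1,\dots,x_n]$ of height greater than $d$ contains, after a change of variables over $K$, a polynomial monic in $x_n$.

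**Theorem 20.** *Let $K$ be noetherian of global dimension at most $2$, let $A$ be a $K$-algebra, and let $P=K[x_1,\dots,x_n]$. Then $A_P^\circ$ is flat and equals $\mathsf{Sw}(A_P)$.*

*Proof.* We use induction on $n$. We first show that $\operatorname{Tor}_i^P(A_P^\circ,k(\mathfrak p))=0$ for all $i>0$ and all primes $\mathfrak p$, where $k(\mathfrak p)$ is the residue field.

If $\mathfrak p$ has height at most $2$, then $(A_P^\circ)_{\mathfrak p}$ is a directed union of duals of finitely generated $P_{\mathfrak p}$-modules. These are free, so the assertion holds.

Otherwise $n\geq1$, and we may assume that $\mathfrak p$ contains a polynomial $f$ monic in $x_n$. Then $Q=P/fP$ is finite and free over $K[x_1,\dots,x_{n-1}]$. By Lemma 18 and induction, $A_P^\circ/fA_P^\circ$ is flat over $Q$. As $f$ acts injectively on $P$ and on $A_P^\circ$, the assertion again holds.

Now $P$ has finite global dimension. Suppose that the flat dimension $d$ of $A_P^\circ$ is positive. Then $\operatorname{Tor}_d(A_P^\circ,-)$ is left exact and nonzero on some $P/\mathfrak p$. Hence it is nonzero on $k(\mathfrak p)$, a contradiction. So $A_P^\circ$ is flat, and Proposition 10 applies. ∎

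For a group $G$, the module $R[G]^\circ$ consists of the representative functions $G\to R$. Combining the two theorems with Cohen's structure theorem and the result of [11] on Hopf algebras, we obtain:

**Corollary 21.** *Let $R$ be a finitely generated algebra over a field, a complete noetherian local ring containing a field, or $\mathbb Z[x_1,\dots,x_n]$. For every group $G$, the representative functions $G\to R$ form a flat commutative Hopf algebra, namely $\mathsf{Sw}(R[G])$.*

**Example 22.** The corollary fails for $R=\mathbb Z[x,y]/(y(2x-1))$ and the additive group $G=\mathbb Z[\frac12]$.

The ideal $yR$ is free of rank one over $R/(2x-1)=\mathbb Z[\frac12][y]$. So $f(g)=yg^2$ defines a function $G\to R$. Its translates lie in the span of $yg^2$, $yg$ and $y$, so it is representative. Suppose that
$$f(g+h)=\sum_ia_i(g)b_i(h)$$
with all $a_i,b_i$ representative.

The translates of their reductions modulo $y$ span a finitely generated torsion-free $\mathbb Z[x]$-module $V$. Put $\mathfrak m=(2,x)$. Since $G$ is $2$-divisible, its image in the finite group $\operatorname{Aut}(V/\mathfrak m^jV)$ has odd order. The kernel of $\operatorname{Aut}(V/\mathfrak m^jV)\to\operatorname{Aut}(V/\mathfrak mV)$ is a $2$-group, and $\bigcap_j\mathfrak m^jV=0$. Hence the subgroup $G'$ of finite index that acts trivially on $V/\mathfrak mV$ acts trivially on $V$.

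For $g,h\in G'$ we now get
$$2ygh=\sum_i\bigl(a_i(g)-a_i(0)\bigr)\bigl(b_i(h)-b_i(0)\bigr)\in y^2R.$$
This is false for $g,h\neq0$. So $R[G]^\circ$ carries no comultiplication induced by the group law.

## 5 The generalized Sweedler dual of an $R$-ring

Now let $R$ be any ring. For a bimodule $N$, let ${}^*N$ be the bimodule of left linear maps $N\to R$, with $(r\phi r')(n)=\phi(nr)r'$. For a left module $Y$ there is a map
$$\lambda\colon{}^*N\otimes_RY\to\operatorname{Hom}_R(N,Y),\qquad\lambda(\phi\otimes y)(n)=\phi(n)y.$$
For $Y={}^*M$ it becomes $\Lambda\colon{}^*N\otimes_R{}^*M\to{}^*(M\otimes_RN)$.

Measurings of an $R$-ring $A$ by $R$-corings, and stable sub-bimodules of ${}^*A$, are defined as in Section 1.1. A terminal measuring $\kappa_A\colon\mathsf{Sw}(A)\to{}^*A$ exists by [11, §1.2]. Lemmas 1 and 3 carry over with the same proofs.

**Theorem 23.** *If $R$ is left noetherian and left hereditary, then $\kappa_A$ is injective for every $R$-ring $A$. The converse holds if $R$ is an algebra over a field $k$.*

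*Proof.* Assume that all left ideals are finitely generated projective. Then ${}^*A$ is the directed union of the modules ${}^*(A/N)$, where $N$ runs over the left $R$-submodules with $A/N$ finitely generated projective. So $\lambda\colon{}^*A\otimes Y\to\operatorname{Hom}(A,Y)$ is injective, and its image consists of the maps vanishing on some such $N$. It follows that the functor $\Gamma(Y)=\operatorname{coker}\lambda$ preserves monomorphisms.

A right module $X$ is flat exactly when $X\otimes-$ preserves monomorphisms between finitely generated projective modules. So flat right modules are closed under products, submodules and extensions. Also, if a bimodule $Y$ is right flat then so is $\Gamma(Y)$, because $\Gamma(Y)\otimes P=\Gamma(Y\otimes P)$ for finitely generated projective $P$.

Call a sub-bimodule $D\subseteq{}^*A$ *pure* if ${}^*A/D$ is right flat. Intersections of pure sub-bimodules are pure. A pure $D$ is right flat, and $D\otimes Y\to\operatorname{Hom}(A,Y)$ is injective for all $Y$. We therefore have inclusions
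$$D\otimes D\subseteq{}^*A\otimes D\subseteq\operatorname{Hom}(A,D)\subseteq\operatorname{Hom}(A,{}^*A)={}^*(A\otimes A).$$
The successive quotients are $({}^*A/D)\otimes D$, then $\Gamma(D)$, then a submodule of $({}^*A/D)^A$. All three are right flat. Hence $(m^*)^{-1}(D\otimes D)$ is pure.

As in Proposition 6, the smallest pure sub-bimodule containing $A^\flat$ is stable, so it equals $A^\flat$. Lemma 1 applies.

Conversely, suppose that all $\kappa_A$ are injective. By Lemma 3, $\Lambda$ is injective for all bimodules $M,N$. Let $I$ be a left ideal, and let $X$ be the right module $\operatorname{Hom}_k(R/I,k)$. Choose a $k$-linear map $\ell\colon R\to k$ with $\ell(1)=1$. Put $N=I\otimes_kR$ and $M=R\otimes_kX$, and define
$$\phi(i\otimes r)=i\,\ell(r),\qquad\psi(r\otimes\xi)=r\,\xi(\bar1).$$
The values of $\phi$ lie in $I$, and $I\psi=0$. So $\Lambda(\phi\otimes\psi)=0$, and therefore $\phi\otimes\psi=0$.

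Let $\iota\in{}^*I$ be the inclusion, and suppose that $\iota\otimes\bar1\ne0$ in ${}^*I\otimes_RR/I$. A $k$-linear form taking the value $1$ on this element gives a right linear map $h\colon{}^*I\to X$ with $h(\iota)(\bar1)=1$. The formula
$$\phi'\otimes\psi'\mapsto\psi'\bigl(1\otimes h(\phi'(-\otimes1))\bigr)$$
defines an additive map on ${}^*N\otimes_R{}^*M$. It sends $\phi\otimes\psi$ to $1$, a contradiction. Hence $\iota\in{}^*I\cdot I$, which says that $I$ has a finite dual basis. ∎

In particular, over $k[x,y]$ the map $\kappa$ is injective for all algebras but not for all $k[x,y]$-rings.

## Concluding remarks

### The role of coherence

**Proposition 24.** *There is a non-coherent domain $R$ over which every $\kappa_A$ is injective and $\mathsf{Sw}$ is strong monoidal.*

*Proof.* Let $k=\mathbb F_3$ and $P=k[x^{1/3^\infty},y^{1/3^\infty}]$. As a directed union of polynomial rings along flat maps, $P$ is coherent of weak dimension $2$. Grade it by total degree in $\mathbb Z[\frac13]/2=\mathbb Z/2$, and put $R=P_0$. Let $\mathfrak n\subseteq P$ be the augmentation ideal and $\mathfrak m=\mathfrak n\cap R$. Then
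$$P_1P_1=\mathfrak m=\mathfrak m^2,\qquad\mathfrak mP=\mathfrak n.$$
The kernel of $(x^2,-xy)\colon R^2\to R$ is isomorphic to $P_1=\mathfrak mP_1$. It is not finitely generated, by Nakayama's lemma, so $R$ is not coherent.

Let $\mathcal T$ consist of the $R$-modules isomorphic to some $X$ with $\mathfrak mF_0\subseteq X\subseteq F_0$, where $F$ is a graded flat $P$-module. These are torsion free. By Proposition 6 and Lemma 2, it suffices to show that $\mathcal T$ is closed under limits and tensor products. The injectivity hypothesis can then be checked over the field of fractions.

*Limits.* Closure under products is clear. A map $X\to X'$ extends to a graded map $F\to F'$ after inverting $x$ or $y$, where $P$ becomes strongly graded. Since $F'=F'[1/x]\cap F'[1/y]$, it extends to $F\to F'$. The kernel of this extension is flat, and closure under kernels follows.

*Tensor products.* The rings $k$, $R$ and $P$ are perfect. Higher Tor groups between perfect algebras over a perfect ring vanish [3, Lemma 3.16]. Hence $\operatorname{Tor}^R_i(k,F)=0=\operatorname{Tor}_i^R(k,k)$ for $i>0$, and so $\operatorname{Tor}_1^R(k,X)=0$ for $X\in\mathcal T$.

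Since $\mathfrak m=P_1P_1$, multiplication on $P$ by any element of $\mathfrak m$ factors through a free $R$-module. Therefore $\mathfrak m$ kills $\operatorname{Tor}_1^R(F,-)$, and then also $\operatorname{Tor}_1^R(X,-)$ because $\mathfrak m=\mathfrak m^2$.

The map $X\otimes_RX'\to F\otimes_PF'$ has its image in $\mathcal T$. Its kernel is the torsion submodule $T$, which is killed by $\mathfrak m$ by the previous paragraph. As $\operatorname{Tor}_1^R(k,-)$ vanishes on the image, $T$ embeds in $X/\mathfrak mX\otimes_kX'/\mathfrak mX'$. This space embeds in $F/\mathfrak nF\otimes_kF'/\mathfrak nF'$, where $T$ maps to zero. Thus $T=0$. ∎

### Open questions

We have no ring-theoretic description of the non-coherent rings over which $\kappa$ is always injective. Nor do we know whether, for such rings, injectivity follows from strong monoidality. Corollary 21 and Example 22 also leave open exactly which noetherian rings admit Hopf algebras of representative functions for all groups.
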